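\documentclass[onecolumn]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{The norm of products of free random variables:\\ a Hilbert space proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_{1},\dots ,X_{n}$ be free, identically distributed, positive random
variables with expectation $1$. Kargin proved that the norm of their
symmetric product is at most $c\Vert X_{1}\Vert n$, and deduced the growth
rate of the norm of an ordinary product of free variables. The known proofs
rely on the $S$-transform or on the combinatorics of non-crossing partitions.

This note gives a proof that uses only the definition of freeness, the
Pythagorean theorem and the Cauchy--Schwarz inequality. It yields the best
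absolute constant, $c=e$, and does not require the variables to have the same
distribution.
\end{abstract}

\section{Introduction}

Let $X_{1},\dots ,X_{n}$ be free random variables with a common distribution,
and let $\Pi _{n}=X_{1}\cdots X_{n}$. When the variables are positive, one can
also form the positive operator
\begin{equation*}
Y_{n}=X_{1}\circ (X_{2}\circ (\cdots \circ X_{n})),\qquad \text{where }
A\circ B=A^{1/2}BA^{1/2}.
\end{equation*}
How large are these products? For independent commuting variables the norm of
the product is $\Vert X_{1}\Vert ^{n}$. \citet{kargin07} showed that free
variables behave very differently. If $X_{i}\geq 0$ and $E(X_{i})=1$, then
\begin{equation}
\sigma (X_{1})\sqrt{n}\leq \Vert Y_{n}\Vert \leq c\Vert X_{1}\Vert n,
\label{kargin}
\end{equation}
where $\sigma $ is the standard deviation and $c=102$. From this he derived
that, with no positivity assumption, $n^{-1}\log \Vert \Pi _{n}\Vert $ tends to
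$\log \sqrt{E(X_{1}^{\ast }X_{1})}$.

The difficulty lies in the upper bound, which has been approached in two ways.
The first starts from the multiplicativity of Voiculescu's $S$-transform.
Kargin's proof combines it with two applications of Lagrange inversion and
Rouch\'{e}'s theorem. Earlier, \citet{larsen02} had used transforms to obtain
the corresponding norm estimates for powers of $R$-diagonal elements and for
products of identically distributed free ones. \citet{kargin08} then found the
exact asymptotics
\begin{equation}
\lim_{n\rightarrow \infty }n^{-1}\Vert Y_{n}\Vert =e\sigma ^{2}(X_{1}),
\label{limit}
\end{equation}
and \citet{dengzhong} extended it to fractional convolution powers by means of
subordination.

The second approach estimates moments through free cumulants, as in the strong
Haagerup inequality of \citet{kempspeicher07}. In this way
\citet{arizmendivargas12} gave a simpler proof of (\ref{kargin}). They allowed
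different distributions on an interval $[0,L]$, obtained the upper bound
$26eL(n+1)$, and made the lower bound linear in $n$. Their argument uses the
moment--cumulant formula, a description of the Kreweras complements of
$k$-divisible non-crossing partitions, the enumeration of these partitions,
and a bound on the M\"{o}bius function.

Here we use neither transforms nor partitions. We apply the factors to a
vector one at a time, and we change the Hilbert norm slightly after each step.
In the changing norms each factor is within $O(1/n)$ of being a contraction.
This is Lemma \ref{step}, and the upper bound follows by applying it $n$ times.

The setting of the proof is classical. Estimating an operator by its action on
reduced words goes back to \citet{haagerup79}. The decomposition by the first
letter belongs to the free product construction (see \citet{vdn92}), and our
Lemma \ref{first} is a standard fact, used for example in Section 2 of
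\citet{ricardxu06}. Their expansion of a product of $n$ centered factors has
$2n+1$ terms, so the triangle inequality loses a factor of order $n$ where we
can afford only $\sqrt{n}$. The use of a Cauchy--Schwarz inequality with an
adjustable weight is familiar from norm computations for \emph{sums} of free
operators; see \citet{picardellopytlik88} and \citet{lehner99}. What we have
not found in the literature is the sequence of weighted norms and the estimate
in Lemma \ref{step}. The contribution of this note is that proof, and we claim
no priority for the resulting bounds.

Section 2 states the results, and Section 3 sets up the Hilbert space and
computes two moments. The three theorems are proved in Sections 4, 5 and 6.
Section 7 contains some final comments.

\section{Results}

Throughout, $\mathcal{A}$ is a unital $C^{\ast }$-algebra and $E$ is a faithful
tracial state on it.\footnote{%
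Faithfulness is implicit in \citet{kargin07}, where the norm of a positive
variable is identified with the right edge of its spectral distribution. Some
such convention is necessary. Otherwise one could add a direct summand,
invisible to $E$, on which every $X_{i}$ acts as the scalar $\Vert X_{i}\Vert $.}
For self-adjoint $A$ we write $\sigma ^{2}(A)=E(A^{2})-E(A)^{2}$. Given unital
$\ast $-subalgebras $\mathcal{A}_{1},\dots ,\mathcal{A}_{n}$, a \emph{word} is a
product $b_{1}\cdots b_{m}$ with $m\geq 1$, $b_{j}\in \mathcal{A}_{i_{j}}$,
$E(b_{j})=0$ and $i_{j}\neq i_{j+1}$. We say that it \emph{begins in}
$\mathcal{A}_{i_{1}}$.

\begin{definition}
The subalgebras are \emph{free} if every word has expectation zero.\footnote{%
\citet{kargin07} asks this only for words with $i_{1}\neq i_{m}$. For a trace
the two definitions agree: if $m\geq 3$ and $i_{1}=i_{m}$, move $b_{m}$ to the
front, write $b_{m}b_{1}$ as a scalar plus a centered element, and use
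induction on $m$.} Variables are free if the unital $C^{\ast }$-algebras they
generate are free.
\end{definition}

\begin{theorem}
\label{theorem1}Let $X_{1},\dots ,X_{n}$ be free and positive, with
$E(X_{i})=1$. Then\newline
(1) $\Vert Y_{n}\Vert \leq e\sum_{i}\Vert X_{i}\Vert $;\newline
(2) $\Vert Y_{n}\Vert \geq 1+\sum_{i}\sigma ^{2}(X_{i})$.
\end{theorem}

Since $1+n\sigma ^{2}\geq \sigma \sqrt{n}$, this contains (\ref{kargin}), with
$c=e$. For the ordinary product of nonzero variables, put
\begin{equation*}
s_{i}=\sqrt{E(X_{i}^{\ast }X_{i})},\qquad \gamma _{i}=\sigma \left(
X_{i}^{\ast }X_{i}/s_{i}^{2}\right) .
\end{equation*}

\begin{theorem}
\label{theorem2}Let $X_{1},\dots ,X_{n}$ be free and nonzero, but otherwise
arbitrary. Then\newline
(1) $\Vert \Pi _{n}\Vert \leq s_{1}\cdots s_{n}\left( e\sum_{i}\Vert X_{i}\Vert
^{2}/s_{i}^{2}\right) ^{1/2}$;\newline
(2) $\Vert \Pi _{n}\Vert \geq s_{1}\cdots s_{n}\left( 1+\sum_{i}\gamma
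_{i}^{2}\right) ^{1/2}$.
\end{theorem}

\begin{corollary}
\label{corollary1}If the $X_{i}$ are also identically distributed, with
$s=s_{i}$ and $\gamma =\gamma _{i}$, then
\begin{equation*}
\gamma ^{1/2}n^{1/4}s^{n}\leq \Vert \Pi _{n}\Vert \leq \sqrt{en}\,\Vert
X_{1}\Vert s^{n-1}\qquad \text{and}\qquad \lim_{n\rightarrow \infty
}n^{-1}\log \Vert \Pi _{n}\Vert =\log s.
\end{equation*}
\end{corollary}

Kargin's remaining theorem, on cyclic vectors, comes out along the way.

\begin{theorem}
\label{theorem3}Let $X_{1},\dots ,X_{n}$ be as in Theorem \ref{theorem2}. Let
$\pi $ be a representation of $\mathcal{A}$, and let $\xi $ be a vector with
$\langle \xi ,\pi (X)\xi \rangle =E(X)$ for all $X\in \mathcal{A}$. Then
$\Vert \pi (\Pi _{n})\xi \Vert =s_{1}\cdots s_{n}$.
\end{theorem}

\section{Preliminaries}

Let $\mathcal{A}_{k}$ be the unital $C^{\ast }$-algebra generated by $X_{k}$. We
may assume that $\mathcal{A}_{1},\dots ,\mathcal{A}_{n}$ generate $\mathcal{A}$.
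Let $H$ be the completion of $\mathcal{A}$ for the inner product
$\langle u,v\rangle =E(u^{\ast }v)$. The algebra acts on $H$ by left
multiplication. This representation is injective, hence isometric, so norms
can be computed on $H$. Below, the norm of a vector $u,v,x,y,z$ is its norm in
$H$.

Let $H_{k}$ be the closed span of the words that begin in $\mathcal{A}_{k}$. By
repeatedly writing factors as scalars plus centered elements, one sees that any
product of elements of the $\mathcal{A}_{k}$ is a linear combination of $I$ and
words. Words are orthogonal to $I$. If words $u$ and $v$ begin in different
algebras, then $u^{\ast }v$ is a word, so $u\perp v$. Thus
\begin{equation*}
H=\mathbb{C}I\oplus H_{1}\oplus \cdots \oplus H_{n}.
\end{equation*}

\begin{lemma}
\label{first}If $b\in \mathcal{A}_{k}$ and $u\perp H_{k}$, then
$bu-E(b)u\in H_{k}$ and $\Vert bu\Vert ^{2}=E(b^{\ast }b)\Vert u\Vert ^{2}$.
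\end{lemma}

\textbf{Proof:} The space $H_{k}^{\perp }$ is the closed span of $I$ and the
words that begin in the other algebras. Multiplying any of these on the left by
$b-E(b)$ gives a word that begins in $\mathcal{A}_{k}$. This proves the first
claim. For the second, apply the first to $b^{\ast }b$ and take the inner
product with $u$. QED.

\medskip
All three theorems will follow from statements about a product
$a_{1}\cdots a_{n}$ in which
\begin{equation}
a_{k}\in \mathcal{A}_{k},\qquad E(a_{k}^{\ast }a_{k})=E(a_{k}a_{k}^{\ast })=1.
\label{normal}
\end{equation}
We start with the well-known additivity of the variance.

\begin{proposition}
\label{moments}Assume (\ref{normal}), and let
$W_{k}=(a_{1}\cdots a_{k})^{\ast }(a_{1}\cdots a_{k})$. Then $E(W_{n})=1$, and
\begin{equation*}
\Vert a_{1}\cdots a_{n}\Vert ^{2}\geq E(W_{n}^{2})=1+\sum_{k=1}^{n}\sigma
^{2}(a_{k}^{\ast }a_{k}).
\end{equation*}
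\end{proposition}

\textbf{Proof:} We use induction, starting from $W_{0}=I$. Write $W_{k-1}=I+A$
and $a_{k}a_{k}^{\ast }=I+B$, where $E(A)=E(B)=0$. Then $A$ is a linear
combination of words in $\mathcal{A}_{1},\dots ,\mathcal{A}_{k-1}$, and
$B\in \mathcal{A}_{k}$. Hence $AB$, $ABA$, $BAB$ and $ABAB$ are combinations of
words and have expectation zero. Since $W_{k}=a_{k}^{\ast }W_{k-1}a_{k}$, the
trace property gives
\begin{align*}
E(W_{k})& =E[(I+A)(I+B)]=1, \\
E(W_{k}^{2})& =E[(I+A+B+AB)^{2}]=1+E(A^{2})+E(B^{2}).
\end{align*}
Here $1+E(A^{2})=E(W_{k-1}^{2})$ and $E(B^{2})=\sigma ^{2}(a_{k}^{\ast }a_{k})$,
which proves the two moment formulas. The inequality follows by taking
expectations in $W_{n}^{2}\leq \Vert W_{n}\Vert W_{n}$. QED.

\section{Proof of Theorem \ref{theorem1}}

The variables $a_{k}=X_{k}^{1/2}$ satisfy (\ref{normal}), and
$Y_{n}=(a_{1}\cdots a_{n})(a_{1}\cdots a_{n})^{\ast }$. Therefore
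$\Vert Y_{n}\Vert =\Vert a_{1}\cdots a_{n}\Vert ^{2}$, and claim (2) is
contained in Proposition \ref{moments}.

We turn to claim (1), allowing any $a_{k}$ that satisfy (\ref{normal}). By Lemma
\ref{first}, $a_{k}$ preserves the length of every vector orthogonal to $H_{k}$.
The idea is to give extra weight to $H_{k}$ until $a_{k}$ has acted, and to
remove the weight afterwards. Let $P_{k}$ be the orthogonal projection onto
\begin{equation*}
U_{k}=H_{1}\oplus \cdots \oplus H_{k},\qquad U_{0}=\{0\}.
\end{equation*}
Fix $t\geq 1$ and define
\begin{equation*}
N_{k}(v)=t\Vert P_{k}v\Vert ^{2}+\Vert v-P_{k}v\Vert ^{2}.
\end{equation*}

\begin{lemma}
\label{step}For $1\leq k\leq n$ and every $v\in H$,
\begin{equation*}
N_{k-1}(a_{k}v)\leq \left( 1+\frac{\Vert a_{k}\Vert ^{2}}{t}\right) N_{k}(v).
\end{equation*}
\end{lemma}

\textbf{Proof:} Put $a=a_{k}$ and $L=\Vert a\Vert ^{2}$, and let $M$ be the
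closed span of $\mathcal{A}_{k}U_{k-1}$. As $U_{k-1}\perp H_{k}$, Lemma
\ref{first} gives $U_{k-1}\subset M\subset U_{k}$. Decompose $v$ orthogonally as
\begin{equation*}
v=x+y+z,\qquad x\in M,\quad y\in U_{k}\cap M^{\perp },\quad z\in U_{k}^{\perp },
\end{equation*}
so that $N_{k}(v)=t\Vert x\Vert ^{2}+t\Vert y\Vert ^{2}+\Vert z\Vert ^{2}$.

The space $M$ is invariant under $a$ and $a^{\ast }$, so $ax\in M$ and
$a(y+z)\perp M$. By Lemma \ref{first}, $\Vert az\Vert =\Vert z\Vert $ and
$\Vert P_{k-1}a\Vert =\Vert a^{\ast }P_{k-1}\Vert \leq 1$. Consequently,
\begin{align*}
\Vert P_{k-1}av\Vert & =\Vert P_{k-1}ax\Vert \leq \Vert x\Vert , \\
\Vert av\Vert ^{2}& =\Vert ax\Vert ^{2}+\Vert ay+az\Vert ^{2}\leq L\Vert x\Vert
^{2}+\left( \sqrt{L}\Vert y\Vert +\Vert z\Vert \right) ^{2}.
\end{align*}
By the Cauchy--Schwarz inequality, the last square is at most
$(1+L/t)(t\Vert y\Vert ^{2}+\Vert z\Vert ^{2})$. Hence
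\begin{align*}
N_{k-1}(av)& \leq t\Vert P_{k-1}av\Vert ^{2}+\Vert av\Vert ^{2} \\
& \leq (t+L)\Vert x\Vert ^{2}+(1+L/t)\left( t\Vert y\Vert ^{2}+\Vert z\Vert
^{2}\right) =(1+L/t)N_{k}(v).
\end{align*}
QED.

\medskip
Now $N_{0}(v)=\Vert v\Vert ^{2}$ and $N_{n}(v)\leq t\Vert v\Vert ^{2}$. Applying
the lemma for $k=1,\dots ,n$, we get
\begin{equation*}
\Vert a_{1}\cdots a_{n}v\Vert ^{2}=N_{0}(a_{1}\cdots a_{n}v)\leq t\prod_{k=1}^{n}
\left( 1+\frac{\Vert a_{k}\Vert ^{2}}{t}\right) \Vert v\Vert ^{2}.
\end{equation*}
Choose $t=\sum_{k}\Vert a_{k}\Vert ^{2}$, which is at least $1$ by
(\ref{normal}). Since $1+r\leq e^{r}$, the product over $k$ is at most $e$, and
so
\begin{equation}
\Vert a_{1}\cdots a_{n}\Vert ^{2}\leq e\sum_{k=1}^{n}\Vert a_{k}\Vert ^{2}.
\label{main}
\end{equation}
For $a_{k}=X_{k}^{1/2}$ this is claim (1). QED.

\section{Proof of Theorem \ref{theorem2}}

Take $a_{k}=X_{k}/s_{k}$. These variables satisfy (\ref{normal}) because $E$ is
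a trace, and $\Pi _{n}=s_{1}\cdots s_{n}\,a_{1}\cdots a_{n}$. Claim (1) is now
(\ref{main}), and claim (2) is Proposition \ref{moments}. QED.

\medskip
For identically distributed variables the theorem reads
\begin{equation*}
(1+n\gamma ^{2})^{1/2}s^{n}\leq \Vert \Pi _{n}\Vert \leq \sqrt{en}\,\Vert
X_{1}\Vert s^{n-1}.
\end{equation*}
Corollary \ref{corollary1} follows, since
$1+n\gamma ^{2}\geq \max (1,\gamma \sqrt{n})$.

\section{Proof of Theorem \ref{theorem3}}

With $a_{k}=X_{k}/s_{k}$ again, Proposition \ref{moments} gives
\begin{equation*}
\Vert \pi (\Pi _{n})\xi \Vert ^{2}=E(\Pi _{n}^{\ast }\Pi _{n})=(s_{1}\cdots
s_{n})^{2}E(W_{n})=(s_{1}\cdots s_{n})^{2}.
\end{equation*}
QED.

\section{Concluding Remarks}

The constant $e$ in Theorem \ref{theorem1} cannot be lowered. To see this, let
$X_{i}=Lp_{i}$, where the $p_{i}$ are free projections with $E(p_{i})=1/L$. Then
$\Vert X_{i}\Vert =L$ and $\sigma ^{2}(X_{i})=L-1$. By (\ref{limit}), any
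absolute constant in (\ref{kargin}) satisfies $c\geq e(L-1)/L$, and $L$ is
arbitrary. This is the only place where we use (\ref{limit}), which is a finer
statement than (\ref{kargin}) and is not reproved here.

The proof of (\ref{main}) never uses the trace property. The inequality
therefore holds for variables that are free with respect to any faithful
state, provided that both normalizations in (\ref{normal}) are imposed.

\begin{thebibliography}{99}

\bibitem[Arizmendi and Vargas(2012)]{arizmendivargas12}
Arizmendi, O. and C. Vargas (2012). Products of free random variables and
$k$-divisible non-crossing partitions. \emph{Electron. Commun. Probab.} 17,
no.~11, 1--13.

\bibitem[Deng and Zhong(2017)]{dengzhong}
Deng, X. and P. Zhong (2017). Continuity and growth of free multiplicative
convolution semigroups. arXiv:1709.07060.

\bibitem[Haagerup(1979)]{haagerup79}
Haagerup, U. (1979). An example of a non nuclear $C^{\ast }$-algebra, which has
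the metric approximation property. \emph{Invent. Math.} 50, 279--293.

\bibitem[Kargin(2007)]{kargin07}
Kargin, V. (2007). The norm of products of free random variables.
\emph{Probab. Theory Related Fields} 139, 397--413. arXiv:math/0611593.

\bibitem[Kargin(2008)]{kargin08}
Kargin, V. (2008). On asymptotic growth of the support of free multiplicative
convolutions. \emph{Electron. Commun. Probab.} 13, 415--421.

\bibitem[Kemp and Speicher(2007)]{kempspeicher07}
Kemp, T. and R. Speicher (2007). Strong Haagerup inequalities for free
$R$-diagonal elements. \emph{J. Funct. Anal.} 251, 141--173.

\bibitem[Larsen(2002)]{larsen02}
Larsen, F. (2002). Powers of $R$-diagonal elements. \emph{J. Operator Theory}
47, 197--212.

\bibitem[Lehner(1999)]{lehner99}
Lehner, F. (1999). Computing norms of free operators with matrix coefficients.
\emph{Amer. J. Math.} 121, 453--486.

\bibitem[Picardello and Pytlik(1988)]{picardellopytlik88}
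Picardello, M. A. and T. Pytlik (1988). Norms of free operators.
\emph{Proc. Amer. Math. Soc.} 104, 257--261.

\bibitem[Ricard and Xu(2006)]{ricardxu06}
Ricard, \'{E}. and Q. Xu (2006). Khintchine type inequalities for reduced free
products and applications. \emph{J. Reine Angew. Math.} 599, 27--59.

\bibitem[Voiculescu et~al.(1992)]{vdn92}
Voiculescu, D., K. Dykema, and A. Nica (1992). \emph{Free Random Variables}.
CRM Monograph Series 1. American Mathematical Society.

\end{thebibliography}

\end{document}
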